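\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{{\rm id}}
\newcommand{\heading}[1]{\par\bigskip\bigskip{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\pagestyle{plain}
\parindent0mm
\parskip2mm

\title{Witt cancellation for sesquilinear forms by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract } Bayer-Fluckiger and Moldovan obtained Witt's cancellation theorem for sesquilinear forms over finite-dimensional algebras with involution from the structure theory of hermitian categories. We give a short direct proof, whose only ingredient is Fitting's lemma. It applies over any ring with involution in which $2$ is invertible, provided the cancelled form lives on a module of finite length. Their analogue of Springer's theorem follows, in every characteristic.

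\heading{Introduction}

Let $A$ be a finite-dimensional algebra with involution over a field of characteristic $\neq 2$. Bayer-Fluckiger and Moldovan proved that sesquilinear forms on finite-dimensional reflexive $A$-modules can be cancelled from orthogonal sums ([5], theorem 6.1). Following [2], they identify these forms with unimodular hermitian forms in a category of double arrows. They then invoke the cancellation theorem of Quebbemann, Scharlau and Schulte [10], which rests on reduction modulo the radical and on Witt's theorem over division rings. The same route is extended in [3] to non-reflexive modules and to systems of forms. First [7] replaces the input from [10] by an extension theorem over semiperfect rings, proved with quasi-reflections and the structure of simple artinian rings with involution.

This note proves the cancellation theorem without any of these tools (see theorem 2.1); even Witt's theorem over a field is not assumed. It is enough to cancel an indecomposable hyperbolic form $H$. Given an isometry $H\perp V\to H\perp V'$, we eliminate the variables belonging to $H$ by solving a linear system. There are four natural systems to try, and Fitting's lemma shows that one of them is always uniquely solvable. The odd degree theorem ([5], theorem 7.1) follows quickly (see theorem 3.1). The equivalence of categories ([5], theorem 4.1) is needed for neither result, and is checked separately in \S 4. The local, local-global and finiteness results of [5] are not treated.

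Several ideas are borrowed. One of the four eliminations is the feedback formula of operator theory (cf. [1], \S 2), which Chebolu, McQuillan and Min\'a\v{c} [6] used to cancel a one-dimensional quadratic form over a field. The other three are versions of the classical passage from a totally isotropic submodule $P$ to $P^\perp/P$. The reduction to hyperbolic forms is also classical, and pairs of adjoint maps are the morphisms of [3] and [12]. The contribution of this note is the observation that these four eliminations suffice.

\heading{\S 1. Sesquilinear forms and adjoint endomorphisms}

Throughout, $(A,\sigma)$ is a ring with involution and modules are right $A$-modules. A {\it form} is a module $V$ with a biadditive map $\la\ ,\ \ra:V\times V\to A$ such that $\la xc,yd\ra=\sigma(c)\la x,y\ra d$ for $c,d\in A$. No symmetry, regularity or reflexivity is required. An {\it isometry} is an isomorphism of modules that preserves the forms. We write $\simeq$ for ``isometric'', $\perp$ for the orthogonal sum, and $-V$ for $V$ with its form multiplied by $-1$.

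As in [3], a form $H$ is {\it hyperbolic} if $H=P\oplus Q$ for submodules with $\la P,P\ra=\la Q,Q\ra=0$. We call it {\it indecomposable} if it is not the orthogonal sum of two non-zero hyperbolic forms. If $2$ is invertible in $A$, then $M\perp -M$ is hyperbolic for every form $M$: take $P=\{(x,x)\}$ and $Q=\{(x,-x)\}$.

Two endomorphisms $f,g$ of the module $H$ are {\it adjoint} if
$$\la fx,y\ra=\la x,gy\ra\quad\hbox{and}\quad\la gx,y\ra=\la x,fy\ra\qquad(x,y\in H).$$
This relation is symmetric. It is compatible with sums and differences, with products taken in reverse order, and with inverses when both exist. If $H=P\oplus Q$ is hyperbolic, the projections $p,q$ onto $P,Q$ are adjoint, because $\la px,y\ra=\la px,qy\ra=\la x,qy\ra$, and likewise with $p,q$ exchanged. Maps between the summands $P,Q$ are regarded as endomorphisms of $H$, by extending them by zero.

We shall use {\it Fitting's lemma} ([8], \S 19): if $f$ is an endomorphism of a module $P$ of finite length, then $P=f^kP\oplus\ker f^k$ for all large $k$. In particular, $f$ is bijective if it is injective.

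\heading{\S 2. Witt's cancellation theorem}

This section contains the main result and its entire proof.

\textbf{2.1. Theorem } \textit{Let $M$, $V$, $V'$ be forms over $(A,\sigma)$, with $M$ of finite length. Assume that $2$ is invertible in $A$, or that $M$ is hyperbolic. If $M\perp V\simeq M\perp V'$, then $V\simeq V'$.}

A finite-dimensional module over an algebra has finite length, so this contains theorem 6.1 of [5]. As in that theorem, $\sigma$ need not be linear over the base field.

We need two lemmas. For an isometry $T:H\perp V\to H\perp V'$, put
$$a={\rm pr}_H\circ T|_H,\qquad b={\rm pr}_H\circ T^{-1}|_H .$$
These endomorphisms of $H$ are adjoint: for $u,v\in H$ we have $\la au,v\ra=\la Tu,v\ra=\la u,T^{-1}v\ra=\la u,bv\ra$, and likewise with $a,b$ exchanged.

\textbf{2.2. Lemma } \textit{Suppose that there is a submodule $N\subset H\times H$ such that}
\begin{itemize}
\item[(i)] \textit{$\la u,u'\ra=\la v,v'\ra$ for all $(u,v),(u',v')\in N$;}
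\item[(ii)] \textit{the maps $(u,v)\mapsto v-au$ and $(u,v)\mapsto u-bv$ are bijections $N\to H$.}
\end{itemize}
\textit{Then $V\simeq V'$.}

\textbf{Proof. } Let $\Gamma\subset V\times V'$ be the submodule of pairs $(x,y)$ such that
$$T(u+x)=v+y\quad\hbox{for some }(u,v)\in N.$$
The $H$-component of this equation is $v-au={\rm pr}_H Tx$. By (ii), each $x$ determines exactly one solution $(u,v)\in N$, and hence exactly one $y$. In the same way, the equation $T^{-1}(v+y)=u+x$ shows that each $y$ corresponds to exactly one $x$. So $\Gamma$ is the graph of an isomorphism $V\to V'$. For two solutions we have $\la u,u'\ra+\la x,x'\ra=\la v,v'\ra+\la y,y'\ra$, since $T$ is an isometry. By (i), $\la x,x'\ra=\la y,y'\ra$. \hfill$\Box$

\textbf{2.3. Lemma } \textit{Let $H=P\oplus Q$ be an indecomposable hyperbolic form of finite length. If $f:P\to P$ and $g:Q\to Q$ are adjoint, then they are both bijective or both nilpotent.}

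\textbf{Proof. } For large $k$ we have $P=f^kP\oplus\ker f^k$ and $Q=g^kQ\oplus\ker g^k$, with kernels taken in $P$ and $Q$. As $f^k$ and $g^k$ are adjoint, the image of each is orthogonal on both sides to the kernel of the other. Therefore
$$H=(f^kP\oplus g^kQ)\perp(\ker f^k\oplus\ker g^k).$$
Both summands are hyperbolic, so one of them is zero. \hfill$\Box$

\textbf{Proof of theorem 2.1. } If $2$ is invertible, add $-M$ to both sides. In either case we obtain an isometry $T:H\perp V\to H\perp V'$ with $H=P\oplus Q$ hyperbolic of finite length. Orthogonal summands can be cancelled one after another, so by induction on the length we may assume that $H$ is indecomposable. It remains to find $N$ as in lemma 2.2.

Put $a_{11}=pap$, $a_{12}=paq$, $a_{21}=qap$, $a_{22}=qaq$, and define $b_{ij}$ in the same way. Since $a,b$ are adjoint and $p,q$ are adjoint, so are the pairs
$$(a_{11},b_{22}),\qquad(a_{22},b_{11}),\qquad(a_{12},b_{12}),\qquad(a_{21},b_{21}).$$

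{\it Case 1: $a_{11}:P\to P$ and $b_{22}:Q\to Q$ are bijective.} Take $N=P\times Q$. Both sides of (i) vanish, and the maps
$$v-au=-a_{11}u+(v-a_{21}u),\qquad u-bv=(u-b_{12}v)-b_{22}v$$
are triangular with bijective diagonal entries. This gives (ii).

{\it Case 2: $a_{22}:Q\to Q$ and $b_{11}:P\to P$ are bijective.} Exchange $P$ and $Q$ in case 1.

{\it Case 3: $a_{21}:P\to Q$ and $b_{21}:P\to Q$ are bijective.} Take $N=P\times P$. Again both sides of (i) vanish, and (ii) is read off from
$$v-au=(v-a_{11}u)-a_{21}u,\qquad u-bv=(u-b_{11}v)-b_{21}v .$$

{\it Case 4: none of the above holds.} Take $N=\{(u,u):u\in H\}$. Then (i) is trivial, and (ii) asks that $1-a$ and $1-b$ be bijective. The hypothesis of this case is symmetric in $a$ and $b$, so it suffices to prove that $1-a$ is injective.

By lemma 2.3, the maps $a_{11},a_{22},b_{11},b_{22}$ are nilpotent. We may therefore define
$$f=(1-a_{11})^{-1}a_{12}(1-a_{22})^{-1}a_{21}:P\to P,$$
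$$g=b_{21}(1-b_{11})^{-1}b_{12}(1-b_{22})^{-1}:Q\to Q,$$
and these are adjoint. If they were bijective, then $a_{21}:P\to Q$ would be injective and $b_{21}:P\to Q$ surjective. Then $P$ and $Q$ would have the same length, and we would be in case 3. So $f$ is nilpotent, by lemma 2.3.

Now suppose that $a(x+y)=x+y$, with $x\in P$ and $y\in Q$. The two components of this equation give
$$y=(1-a_{22})^{-1}a_{21}x,\qquad x=(1-a_{11})^{-1}a_{12}y .$$
Thus $x=fx$, which forces $x=0$ and then $y=0$. \hfill$\Box$

\heading{\S 3. Springer's theorem}

We now deduce descent along extensions of odd degree. Here $K$ is a field of any characteristic, $A$ is a finite-dimensional $K$-algebra and $\sigma$ is $K$-linear. For an extension $L/K$, we write $M_L$ for the form over $(A\otimes_KL,\sigma\otimes\id)$ obtained from $M$ by extending scalars.

\textbf{3.1. Theorem } \textit{Let $M$ and $M'$ be forms of finite dimension over $K$, and let $L/K$ have odd degree. If $M_L\simeq M'_L$, then $M\simeq M'$.}

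This contains theorem 7.1 of [5]. The proof there passes through double arrows and their endomorphism rings in order to apply the theorem of Bayer-Fluckiger and Lenstra [4]. With theorem 2.1 available, Scharlau's transfer argument, on which [4] is based, can be applied to the forms themselves.

For a symmetric bilinear form $\beta$ over $K$, let $M\otimes\beta$ be the form given by $\la x\otimes w,y\otimes w'\ra=\la x,y\ra\beta(w,w')$. Let $\HH$ be the hyperbolic plane over $K$. Then $M\otimes\HH$ is the module $M\oplus M$ with the hyperbolic form
$$\la(x,y),(x',y')\ra=\la x,y'\ra+\la y,x'\ra .$$

The first lemma is the Noether--Deuring argument. It uses the {\it Krull--Schmidt theorem} ([8], \S 19): a module of finite length is a direct sum of indecomposable modules, unique up to order and isomorphism.

\textbf{3.2. Lemma } \textit{If $M_L\simeq M'_L$ for an extension $L/K$ of finite degree $n$, then $M\otimes\HH\simeq M'\otimes\HH$.}

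\textbf{Proof. } Put $X(M)=M\oplus{\rm Hom}_K(M,K)$. Consider the operators on $X(M)$ that send $(x,\xi)$ to
$$(x,0),\qquad(xc,\ \xi(\,\cdot\,c)),\qquad(0,\ \lambda\la x,\cdot\,\ra),\qquad(0,\ \lambda\la\,\cdot,x\ra),$$
where $c$ runs through a $K$-basis of $A$ and $\lambda$ through the dual basis. They make $X(M)$ a module over a free associative $K$-algebra $B$. A $K$-linear bijection $X(M)\to X(M')$ commutes with the first operator exactly when it is $(x,\xi)\mapsto(fx,\xi\circ g)$ for $K$-linear bijections $f:M\to M'$ and $g:M'\to M$. It commutes with the others exactly when $f,g$ are $A$-linear and
$$\la fx,y\ra=\la x,gy\ra,\qquad\la y,fx\ra=\la gy,x\ra\qquad(x\in M,\ y\in M').\eqno(*)$$

The same description holds over $L$, where an isometry $T$ provides the pair $(f,g)=(T,T^{-1})$. Hence $X(M)\otimes_KL\cong X(M')\otimes_KL$, and so $X(M)^n\cong X(M')^n$ as $B$-modules. By Krull--Schmidt, $X(M)\cong X(M')$. This gives $A$-linear bijections $f,g$ satisfying $(*)$, and then $(x,y)\mapsto(fx,g^{-1}y)$ is an isometry $M\otimes\HH\to M'\otimes\HH$. \hfill$\Box$

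The second lemma is well known (cf. [11], chapter 2, \S 5; for characteristic $2$, see for instance [9]). We include its proof.

\textbf{3.3. Lemma } \textit{If $L=K(\theta)$ has degree $2m+1$, there is a $K$-linear map $\tau:L\to K$ such that the form $\beta(w,w')=\tau(ww')$ is isometric to $\la1\ra\perp m\HH$.}

\textbf{Proof. } Since $L$ is a field, $\beta$ is non-degenerate whenever $\tau\neq0$.

In characteristic $\neq2$, set $\tau(\theta^i)=0$ for $0\le i<2m$ and $\tau(\theta^{2m})=1$. Then $\beta(\theta^m,\theta^m)=1$. The orthogonal complement of $\theta^m$ is non-degenerate of dimension $2m$ and contains the totally isotropic span of $1,\dots,\theta^{m-1}$, so it is $m\HH$.

In characteristic $2$, the extension is separable, and we take for $\tau$ the trace. Then $\beta(1,1)=1$. On the orthogonal complement $\ker\tau$ of $1$ we have $\beta(w,w)=\tau(w)^2=0$. This complement is alternating and non-degenerate, so it is $m\HH$. \hfill$\Box$

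\textbf{Proof of theorem 3.1. } As $L/K$ is a tower of simple extensions of odd degree, we may assume that $L=K(\theta)$. Take $\tau$ and $\beta$ from lemma 3.3. Composing the form on $M_L$ with $\id\otimes\tau:A\otimes_KL\to A$ gives $M\otimes\beta$. An isometry $M_L\to M'_L$ is therefore also an isometry $M\otimes\beta\to M'\otimes\beta$, that is,
$$M\perp m(M\otimes\HH)\simeq M'\perp m(M'\otimes\HH).$$
The two hyperbolic summands are isometric by lemma 3.2, and theorem 2.1 cancels them. \hfill$\Box$

\heading{\S 4. The equivalence of categories}

For completeness we also prove theorem 4.1 of [5]. This is a formal computation, essentially the one made there, shortened by not constructing a quasi-inverse.

For any $(A,\sigma)$, give $V^*={\rm Hom}_A(V,A)$ the module structure $(\xi c)(x)=\sigma(c)\xi(x)$, and define $e_V:V\to V^{**}$ by $e_V(x)(\xi)=\sigma(\xi(x))$. Forms $s$ on $V$ correspond bijectively to homomorphisms $s_\ell:V\to V^*$, by $s_\ell(x)=s(x,\cdot)$. With $s_r(x)=\sigma(s(\cdot,x))$, we have
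$$s_r=s_\ell^*e_V,\qquad s_\ell=s_r^*e_V,\qquad e_V^*e_{V^*}=\id.\eqno(**)$$

Let $\mathcal R$ be a full additive category of reflexive modules (those with $e_V$ bijective) that is stable under $V\mapsto V^*$, as the next definition requires. A {\it double arrow} is a quadruple $Z=(V,W,f_1,f_2)$ with $f_i:V\to W$ in $\mathcal R$. A morphism $Z\to Z'$ is a pair $(u,v)$ with $vf_i=f_i'u$. Duality is given by $Z^*=(W^*,V^*,f_2^*,f_1^*)$ and $(u,v)^*=(v^*,u^*)$. A {\it unimodular hermitian form} on $Z$ is an isomorphism $\eta=(\phi,\psi):Z\to Z^*$ with $\phi=\psi^*e_V$ and $\psi=\phi^*e_W$. An isometry $(Z,\eta)\to(Z',\eta')$ is an isomorphism $(u,v)$ with $\eta=(u,v)^*\eta'(u,v)$. In both categories below, the morphisms are the isometries.

\textbf{4.1. Theorem } \textit{The rules
$$\mathcal F(V,s)=\big((V,V^*,s_\ell,s_r),(e_V,\id)\big),\qquad\mathcal F(u)=(u,(u^*)^{-1})$$
define an equivalence from sesquilinear forms on objects of $\mathcal R$ to unimodular hermitian forms on double arrows.}

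\textbf{Proof. } By $(**)$, $\mathcal F(V,s)$ is a unimodular hermitian form. A pair of isomorphisms $(u,v)$ satisfies $(e_V,\id)=(v^*e_{V'}u,\,u^*v)$ exactly when $v=(u^*)^{-1}$; the first components then agree by naturality of $e$. For this $v$, the pair is a morphism of double arrows exactly when $s_\ell=u^*s'_\ell u$ and $s_r=u^*s'_ru$, and each equation says that $u$ is an isometry. So $\mathcal F$ is well defined and fully faithful.

Given a unimodular hermitian form $(\phi,\psi)$ on $Z$, define $s$ by $s_\ell=\psi f_1$. Then $s_r=f_1^*\psi^*e_V=f_1^*\phi=\psi f_2$, so $(\id,\psi)$ is an isomorphism $Z\to(V,V^*,s_\ell,s_r)$. It is an isometry onto $\mathcal F(V,s)$, because $(\id,\psi)^*(e_V,\id)(\id,\psi)=(\psi^*e_V,\psi)=(\phi,\psi)$. Hence $\mathcal F$ is essentially surjective. \hfill$\Box$

\heading{\S 5. Generalization to systems and to invariant forms}

The proof of theorem 2.1 uses no property of the forms other than biadditivity. It therefore holds for modules carrying biadditive maps into any fixed abelian group. Values in $A^I$ give cancellation for systems of sesquilinear forms indexed by a set $I$. Modules over a group algebra $K[G]$, with values in $K$, give cancellation for finite-dimensional $G$-invariant bilinear forms in characteristic $\neq2$. Theorem 3.1 also holds for systems: in lemma 3.2, take the last two kinds of operators for each member of the system. For earlier proofs of such statements, see [5], \S\S 11--12, and [3].

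\heading{Bibliography}

[1] J.A. Ball, A. Kheifets, The inverse commutant lifting problem: characterization of associated Redheffer linear-fractional maps, arXiv:1004.0447.

[2] E. Bayer-Fluckiger, L. Fainsilber, Non unimodular hermitian forms, {\it Invent. Math.} {\bf 123} (1996), 233--240.

[3] E. Bayer-Fluckiger, U.A. First, D.A. Moldovan, Hermitian categories, extension of scalars and systems of sesquilinear forms, arXiv:1304.6888.

[4] E. Bayer-Fluckiger, H.W. Lenstra, Jr., Forms in odd degree extensions and self-dual normal bases, {\it Amer. J. Math.} {\bf 112} (1990), 359--373.

[5] E. Bayer-Fluckiger, D.A. Moldovan, Sesquilinear forms over rings with involution, arXiv:1301.0003.

[6] S.K. Chebolu, D. McQuillan, J. Min\'a\v{c}, Witt's cancellation theorem seen as a cancellation, arXiv:1106.2595.

[7] U.A. First, Witt's extension theorem for quadratic spaces over semiperfect rings, arXiv:1408.0522.

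[8] T.Y. Lam, {\it A first course in noncommutative rings}, Graduate Texts in Math. {\bf 131}, Springer-Verlag (1991).

[9] A.-H. Nokhodkar, A Galois-type Springer theorem for hermitian and generalized quadratic forms, arXiv:2611.06177.

[10] H.-G. Quebbemann, W. Scharlau, M. Schulte, Quadratic and hermitian forms in additive and abelian categories, {\it J. Algebra} {\bf 59} (1979), 264--289.

[11] W. Scharlau, {\it Quadratic and Hermitian forms}, Grundlehren der math. Wiss. {\bf 270}, Springer-Verlag (1985).

[12] J.B. Wilson, Division, adjoints, and dualities of bilinear maps, arXiv:1007.4329.

\end{document}
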